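# An analytic study of soft emissions in the evolution equation with coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effect of removing soft emissions and the Sudakov form factor from the CCFM equation, at fixed coupling $a=\alpha_SN_c/\pi$ and with exact recoil. For the standard bounded non-Sudakov form factor we obtain the shift of the small-$x$ characteristic function in closed form, with a proved error $O(a^{5/2})$. The shift starts at $\pi^{5/2}a^{3/2}/3$ if the form factor multiplies only the $1/z$ pole, and equals $-3\zeta(3)a^2$ if it multiplies both poles. We give a positive splitting function for which it vanishes to this accuracy. For the form factor that may exceed unity, we prove that the gluon density is finite if and only if $x>e^{-1/a}$, and that at smaller $x$ the soft cancellation fails completely.

## 1 Introduction

At the small momentum fractions probed by hadron colliders, coherence shapes the initial-state gluon cascade. It is described by the CCFM equation [1], which connects the DGLAP and BFKL [2] regimes. The CCFM splitting function has a hard pole $1/z$ and a soft pole $1/(1-z)$. Studies at small $x$ often drop the soft pole together with the Sudakov form factor, expecting the two to cancel [3–6].

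Slawinska, Jadach and Kutak [7] compared the complete and simplified equations by Monte Carlo and concluded that the simplification is safe at low $x$. Salam [8] had shown that the cancellation holds at leading logarithmic accuracy, and argued that the error is at most next-to-leading. In his equation the non-Sudakov form factor multiplies both poles. With the form factor on the hard pole only, and with a kinematical constraint, Deák [9] found numerically that the soft pole enhances the growth. Bottazzi et al. [4,5] computed the small-$x$ exponent numerically without the soft pole. They found it very sensitive to factors of $1-z$ in the form factor, and left the soft pole for later work, as did Avsar and Staśto [6]. To our knowledge, its effect on the exponent has not been calculated.

In the present study we calculate this effect through next-to-leading order and control the remainder. We also show that the unbounded form factor used in [6,7], which was known to enhance low transverse momenta, makes the gluon density infinite below a finite value of $x$.

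Section 2 defines the equations. Section 3 develops two-sided bounds on the exponent. Section 4 derives the results for the two form factors.

## 2 CCFM evolution equation

Emission $i$ carries a fraction $1-z_i$ of its parent's longitudinal momentum and has transverse momentum $(1-z_i)\mathbf p_i$. The accumulated momentum is $\mathbf k_i=\mathbf k_{i-1}-(1-z_i)\mathbf p_i$. We measure $x$ relative to the gluon that starts the cascade, and write $y=\ln(1/z)$, $Y=\ln(1/x)$ and $z_0=1$. In iterative form the gluon density is

$$
\begin{aligned}
g(x,Q)=\sum_{n\ge0}\int d^2k_0\,f(k_0)&\prod_{i=1}^n\Big[a\,\frac{d^2p_i}{\pi p_i^2}\,dz_i\,\Theta(p_i-z_{i-1}p_{i-1})\,\Delta_S(p_i,z_{i-1}p_{i-1})\,P(z_i,p_i,k_i)\Big]\\
&\times\Theta(Q-z_np_n)\,\Delta_S(Q,z_np_n)\,\Theta(Q-k_n)\,\delta(x-z_1\cdots z_n).
\end{aligned}\tag{1}
$$

Let $\Delta(z,p,k)$ be the non-Sudakov form factor. The *complete* equation, with solution $g_\sigma$, has

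$$
P=\frac{\Delta}{z}+\frac{\Delta_\sigma}{1-z},\qquad \Delta_\sigma=1-\sigma+\sigma\Delta,\qquad 0\le\sigma\le1. \tag{2}
$$

The value $\sigma=0$ gives the splitting function as written in [6,7,9]. The value $\sigma=1$ gives that of [8] and of the Monte Carlo program of [7]. The *simplified* equation, with solution $g_{\rm hard}$, has $P=\Delta/z$ and $\Delta_S=1$.

**Bounded form factor.** The standard choice [3,4] is

$$
\Delta=\exp\Big\{-a\Big[\ln_+^2\frac{k}{zp}-\ln_+^2\frac kp\Big]\Big\}, \tag{3}
$$

where the subscript $+$ denotes the positive part. We cut the soft pole at $1-z>\varepsilon$. Then $\Delta_S(q,p)=(p/q)^\kappa$ with $\kappa=2a\ln(1/\varepsilon)$, and the equation is scale invariant. The simplified equation has $\kappa=0$. The cascade starts from fixed $k_0,p_0>0$.

For $0<\gamma<1$ the characteristic function is the boundary of convergence of the double Mellin transform:

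$$
Z=\int_0^\infty\frac{dQ}{Q}\,Q^{-2\gamma}\int_0^1dx\,x^\omega g(x,Q),\qquad \omega(\gamma)=\inf\{\omega:\ Z<\infty\}. \tag{4}
$$

Its BFKL value is $a\chi$, with $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$.

**Unbounded form factor.** The choice of [7] is

$$
\Delta=\exp\Big\{-a\ln\frac1z\,\ln\frac{k^2}{zp^2}\Big\}=e^{-ay^2}(p/k)^{2ay}. \tag{5}
$$

It agrees with (3) for $k\ge p$. With it we require $(1-z_i)p_i>p_0$ for all emissions, as in [7]. Then

$$
\Delta_S(q,p)=S(q)/S(p),\qquad S(p)=e^{-a\ln_+^2(p/p_0)}.
$$

The input $f$ is positive, bounded, continuous and integrable, for example the Gaussian of [7]. The additional restriction $p_i<Q$ of [7] may be imposed or omitted.

## 3 Comparison method

In this section we use (3). We apply the classical Collatz–Wielandt idea of bounding a positive kernel with test functions.

Fix $\gamma$, put $\eta=1-\gamma$, and let $a$ be small, with

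$$
|\omega-a\chi|\le10\,a^{3/2}. \tag{6}
$$

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\gamma$, and are locally uniform in it. Angular brackets denote the azimuthal average.

### 3.1 Test functions

Let $k'=|\mathbf k-(1-z)\mathbf p|$, and define the positive operators

$$
\mathcal Kh(k,p)=2a\int dz\,z^\omega\langle P(z,p,k')\,h(k',zp)\rangle,\qquad
\mathcal Gh(k,p)=\int_p^\infty\frac{dq}{q}\Big(\frac pq\Big)^\kappa h(k,q).
$$

By (1), as a function of the starting point,

$$
Z=\sum_{n\ge0}T^n\mathcal G\Psi,\qquad T=\mathcal{GK},\qquad \Psi=\Theta(p-k)\,p^{-2\gamma}.
$$

We use test functions $h=k^{-2\gamma}H(\ell)$, with $\ell=\ln(k/p)$ and $H(-\infty)=0$. Write $\mathcal LH$ for $(p\partial_p-\kappa+\mathcal K)h$ at $k=1$. Integration by parts gives

$$
h=Th-\mathcal G(k^{-2\gamma}\mathcal LH). \tag{7}
$$

For the functions used below, these integrals converge absolutely by the estimates in the proof of Lemma 2.

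**Lemma 1.**

(i) If $H\ge0$ and $\mathcal LH\le-c\,\Theta(-\ell)e^{2\gamma\ell}$ for some $c>0$, then $Z<\infty$.

(ii) If $\mathcal LH\ge0$, $H(0)>0$, and $H\le0$ outside a bounded interval, then $Z=\infty$.

*Proof.* In case (i), $h\ge Th+c\,\mathcal G\Psi$, and iteration gives $Z\le h/c$.

In case (ii), $h\le Th$, so $h_+\le Th_+$. Also $h_+\le C\mathcal G\Psi$ for some $C$, because $H_+$ has compact support. Hence $T^n\mathcal G\Psi\ge h_+/C$ for every $n$, and $Z=\infty$ near $p=k$. Every starting point reaches this region with positive weight, through one emission with large $p$ and $z$ near $1/2$. ∎

### 3.2 The solvable part of the kernel

Set $k=1$, so that $p=e^{-\ell}$. Put $\theta=\Theta(\ell)$, $k_*=|\mathbf k-\mathbf p|$ and

$$
b(\ell)=\langle k_*^{-2\gamma}\rangle,\qquad B(\ell)=\int_{-\infty}^\ell b .
$$

We have $b\asymp e^{2\gamma\ell}$ at $-\infty$, $b\lesssim|\ell|^{-\gamma}$ near $0$, and $b=1+O(e^{-2\ell})$ at $+\infty$. Since $\langle\ln k_*\rangle=0$ for $p<1$, Jensen's inequality gives $b\ge\theta$. The BFKL eigenvalue integral is $\chi=2\int(b-\theta)\,d\ell$. Therefore

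$$
B=\ell+\chi/2+O(e^{-2\ell}),\qquad\ell\ge0. \tag{8}
$$

Define

$$
E(\ell)=e^{-a\ell_+^2-\omega\ell},\qquad N_H(\ell)=\frac{2a}{E(\ell)}\int_\ell^\infty EH,\qquad
\mathcal L_0H=-H'+\theta N_H(\ell)+(b-\theta)N_H(0).
$$

This operator can be inverted explicitly. For a source $\rho$ put

$$
R=\frac1E\int_\ell^\infty E\rho,\qquad \nu=2a\int_0^\ell R,\qquad
\mathcal R\rho=\int_{-\infty}^\ell(\rho+\theta\nu),\qquad
\mathcal I[\rho]=\int_{-\infty}^0\rho+\int_0^\infty E\rho .
$$

Also put $m=E^{-1}\int_\ell^\infty E$ and $v=\theta m+(b-\theta)m(0)\ge0$.

For $\ell\ge0$ we have

$$
\mathcal R\rho=\Big(\ell+\frac{\omega}{2a}\Big)\nu-R+\mathcal I[\rho],
$$

since both sides have the same derivative and the same value at $0$. It follows that $(E\nu)'=-2aE(\mathcal R\rho-\mathcal I[\rho])$, so $N_{\mathcal R\rho}=\nu+2a\,\mathcal I[\rho]\,m$. Similarly $N_{\ell_+}=1-\omega m$ for $\ell\ge0$. Thus

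$$
\mathcal L_0\mathcal R\rho=-\rho+2a\,\mathcal I[\rho]\,v,\qquad \mathcal L_0\ell_+=b-\theta-\omega v. \tag{9}
$$

### 3.3 The remainder

Write $q=zp$, $\ell_*=\ln(k_*/p)$, and $(\Delta h)(k,q)=\Delta(z,p,k)h(k,q)$. If $k'$ is replaced by $k_*$, the hard part of $\mathcal Kh$ becomes $\langle k_*^{-2\gamma}N_H(\ell_*)\rangle$. Hence $V=\mathcal L-\mathcal L_0$ is exactly the sum of

$$
\begin{aligned}
V_{\rm hard}H={}&2a\int_0^1dz\,z^{\omega-1}\langle(\Delta h)(k',q)-(\Delta h)(k_*,q)\rangle\\
&+\langle k_*^{-2\gamma}[N_H(\ell_*)-N_H(0)]\rangle-\theta\,[N_H(\ell)-N_H(0)]
\end{aligned}\tag{10}
$$

and, for the complete equation,

$$
V_{\rm soft}H=2a\int_0^{1-\varepsilon}\frac{dz}{1-z}\,\langle z^\omega(\Delta_\sigma h)(k',q)-h(1,p)\rangle. \tag{11}
$$

For $j=0,1,2$ let $\delta_j=2^{j-3}\gamma$, and introduce the weights

$$
w_j=\begin{cases}e^{(2\gamma-\delta_j)\ell},&\ell<-1,\\ |\ell|^{-\gamma},&|\ell|\le1,\\ (1+\sqrt a\,\ell)^{2j},&\ell>1,\end{cases}
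\qquad\quad d=\langle k_*^{-2\gamma}(p/k_*)^\eta\rangle .
$$

In the same three regions $d$ is of order $e^{2\gamma\ell}$, $|\ell|^{-\gamma}$ and $e^{-\eta\ell}$. In particular, $d$ is integrable and $d\lesssim w_0$.

**Lemma 2.** Let $H(-\infty)=0$ and $|H'|\le w_j$.

(a) $|V_{\rm hard}H|\lesssim a\,d$. Moreover, $|\partial_\omega V_{\rm hard}B|\lesssim d$.

(b) $V_{\rm soft}H=O(aw_j)-\mathcal DH$, where $\mathcal D$ is a positive operator. For $j\le1$ it satisfies $|\mathcal DH|\lesssim aw_{j+1}$.

(c) If $j\ge1$ and $|\rho|\le w_j$, then $|(\mathcal R\rho)'|\lesssim w_j$.

*Proof.* Write $\delta=\delta_j$, so that $\delta<\min(1,2\gamma)$. The function $H$ is locally Hölder continuous of order $\eta$, and

$$
\begin{aligned}
|h(k,q)|&\lesssim q^{\delta-2\gamma}k^{-\delta}&&(k\le8q),\\
|h|+|k\partial_kh|+|k\partial_k(\Delta h)|&\lesssim k^{-2\gamma}\ln^6(k/q)&&(k\ge2q).
\end{aligned}\tag{12}
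$$

*(a)* Consider the first line of (10) before averaging. Since $|k'-k_*|\le q$, the region $q<k_*/4$ contributes at most a constant times

$$
a\,k_*^{-2\gamma}\int_0^{\min(p,k_*/4)}\frac{dq}{k_*}\ln^6\frac{k_*}q\lesssim a\,k_*^{-2\gamma}(p/k_*)^\eta .
$$

The region $q>k_*/4$ is present only if $p/k_*>1/4$. There $|k_*-q|\le k'\le5q$, and the contribution is bounded by

$$
a\int_{k_*/4}^\infty\frac{dq}q\,q^{\delta-2\gamma}\big(k_*^{-\delta}+|k_*-q|^{-\delta}\big)\lesssim a\,k_*^{-2\gamma}. \tag{13}
$$

Both averages are $O(ad)$.

For the second line of (10), use $|N_H|\lesssim(1+\ell_+)^4$ and

$$
N_H'=(2a\ell_++\omega)N_H-2aH=O\big(a(1+\ell_+)^5\big). \tag{14}
$$

If $p<1/3$, then $k_*-1$ and $\ell_*-\ell$ are $O(p)$, so the two terms cancel up to $O(ap\,\ell^6)$. If $p\ge1/3$, then $\ell_*\le\ln4$ and $|N_H(\ell_*)-N_H(0)|\lesssim a|\ell_*|\lesssim a(p/k_*)^\eta$. In this case the last term is $O(a)$ and is supported on $0<\ell\le\ln3$. All these terms are $O(ad)$.

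Differentiation in $\omega$ inserts a factor $\ln(p/q)$ in the first line of (10), which does not change the bound $O(ad)$. Also $|\partial_\omega N_B|\lesssim a^{-1/2}+|\ell|$, so (14) gives $|\partial_\omega N_B'|\lesssim1+\ell^2$. The preceding argument then bounds the derivative of the second line by $O(d)$.

*(b)* Put $u=1-z$, and first let $p<1/3$. Since $|k'-1|\le up$, replacing $k'$ by $1$ in (11) costs $O(ap\,\ell^6)$. What remains is

$$
2a\int\frac{dy}{e^y-1}\,[H(\ell+y)-H(\ell)]-2a\int\frac{dy}{e^y-1}\,(1-z^\omega\Delta_\sigma)H(\ell+y).
$$

The first term is $O(aw_j)$. The second defines $-\mathcal DH$. We have $0\le1-z^\omega\Delta_\sigma\lesssim ay(\ell+y)$, so $|\mathcal DH|\lesssim a^2\ell^2w_j\le aw_{j+1}$.

Now let $p\ge1/3$ and $u_0=1/(6p)$. For $u<u_0$ the bracket in (11) is $O((up)^\eta p^{\delta-2\gamma})$, which contributes $O(aw_j)$. For $u>u_0$ there are three terms.

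- The virtual term defines $\mathcal DH=2a\ln[1/\max(\varepsilon,u_0)]\,H$. It is $O(aw_{j+1})$ because $\delta_{j+1}>\delta_j$.
- The real term with $z>1/2$ has $|1-up|\le k'\le7q$. It is bounded by $a\,p^{\delta-2\gamma}\int_{1/6}^\infty ds\,s^{-1}|1-s|^{-\delta}\lesssim aw_j$.
- In the real term with $z<1/2$, use $dz/(1-z)\le2\,dq/p$ and split at $q=k_*/4$. By (12), (13) and $k_*\le4p$, it is $O(ab)$.

*(c)* For $\ell\ge0$, Gaussian integration gives $|R|\lesssim a^{-1/2}(1+\sqrt a\,\ell)^{2j-1}$. Hence $|\nu|\lesssim(1+\sqrt a\,\ell)^{2j}$. ∎

### 3.4 Two-sided bounds

**Proposition.** Let $\Omega(\omega)=2a\,\mathcal I[b-\theta+VB]$. There is a constant $C_0$ such that, in the window (6),

$$
\omega\ge\Omega+C_0a^{5/2}\ \Rightarrow\ Z<\infty,\qquad\quad \omega\le\Omega-C_0a^{5/2}\ \Rightarrow\ Z=\infty .
$$

*Proof.* Define

$$
G=\ell_++\mathcal R(b-\theta+VB)-B,\qquad U=\mathcal Rw_2\ge0,\qquad H^\pm=B+G\pm Ka^2U .
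$$

Since $b\lesssim w_0$, Lemma 2 gives $|VB|\lesssim aw_1$. The function $\nu$ belonging to the source $b-\theta$ is $O(a)$. Therefore $|G'|\lesssim aw_1$.

A second use of Lemma 2 gives $|VG|\le Ca^2w_2$. It also gives the one-sided bound $VU\le Caw_2$, because $\mathcal DU\ge0$. By (9),

$$
\mathcal LH^\pm=\mp Ka^2w_2+VG\pm Ka^2VU+\big(\Omega-\omega\pm2Ka^3\mathcal I[w_2]\big)v .
$$

Here $\mathcal I[w_2]=O(a^{-1/2})$ and $v\ge0$. Choose $K$ large, then $C_0$ large, and then $a$ small. Under the first hypothesis $\mathcal LH^+\le-a^2w_2$. Under the second, $\mathcal LH^-\ge0$.

It remains to check the signs of $H^\pm$. Let $W_j=\int_{-\infty}^\ell w_j$. Then $U\ge W_2$, and the definition of the weights gives $W_1^2\lesssim BW_2$. So

$$
|G|\le C'a\sqrt{BW_2}\le\tfrac12B+\tfrac12C'^2a^2W_2 .
$$

For $K\ge C'^2$ this yields $H^+\ge B/2$ and $H^-\le\frac32B-\frac12Ka^2W_2$. The last expression is negative for large $|\ell|$, since $W_2/B\to\infty$ at both ends. Finally, $H^-(0)=B(0)+O(a)>0$. Lemma 1 now applies in both cases. ∎

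## 4 Results

### 4.1 Shift of the characteristic function

**Theorem 1.** Take the form factor (3) and $0<\gamma<1$. As $a\to0$, we have $\omega_{\rm hard}(\gamma)=a\chi(\gamma)+O(a^2)$ and

$$
\boxed{\;\omega_\sigma(\gamma)-\omega_{\rm hard}(\gamma)=(1-\sigma)\Big[\frac{\pi^{5/2}}3\,a^{3/2}+\Big(4\zeta(3)-\frac{\pi^2}3\chi(\gamma)\Big)a^2\Big]-3\zeta(3)\,a^2+O(a^{5/2}).\;}\tag{15}
$$

The error is uniform in $\sigma\in[0,1]$, in $0<\varepsilon\le a^{1/(1-\gamma)}$, and in $\gamma$ on compact subsets of $(0,1)$.

*Proof.* We evaluate $\Omega$ throughout the window (6).

*Hard part.* By Lemma 2(a), $\Omega_{\rm hard}=a\chi+O(a^2)$ and $\partial_\omega\Omega_{\rm hard}=O(a)$. So $\Omega_{\rm hard}$ is constant in the window up to $O(a^{5/2})$. This term is common to the two equations.

*Removal of the cutoff.* From now on $h=k^{-2\gamma}B$. The function $q^{2\gamma}h(k,q)$ is smooth in $k/q$ near $0$, and Hölder continuous of order $\eta$ on $[0,8]$. The bracket in (11) is therefore $O(u^\eta p^{-2\gamma})$ for $p\ge1/3$ and $u<1/2$. For $p<1/3$ and $u<1/2$ it is $O(u(1+a\ell^2))$. Setting $\varepsilon=0$ thus changes $\Omega$ by $O(a^{3/2}\varepsilon^\eta)=O(a^{5/2})$.

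Up to this error, $\Omega_\sigma-\Omega_{\rm hard}=4a^2\,\mathcal I[J_\perp+J_\parallel]$, where

$$
J_\perp=\int_0^1\frac{dz\,z^\omega}{1-z}\,\langle(\Delta_\sigma h)(k',q)-(\Delta_\sigma h)(1,q)\rangle,
$$

$$
J_\parallel=\int_0^\infty\frac{dy}{e^y-1}\Big\{\Big[\sigma\frac{E(\ell+y)}{E(\ell)}+(1-\sigma)e^{-\omega y}\Big]B(\ell+y)-B(\ell)\Big\}.
$$

These describe the transverse recoil and the loss of longitudinal momentum.

*Transverse recoil.* The Hölder bound above, the estimates in Lemma 2(b), and $B\lesssim e^{\gamma\ell}$ give

$$
|J_\perp|\lesssim d+p^{-\gamma}\Theta(3p-1).
$$

This majorant decays exponentially in $|\ell|$. Replacing $z^\omega\Delta_\sigma$ by $1$ costs $O(a)$ times the same majorant. Indeed, for $p\ge1/3$ we have $1-z^\omega\Delta_\sigma\lesssim ay(1+y)$. For $p<1/3$, this difference and its derivative in $\ln k$ are $O(a(\ell+y)^2)$. Replacing $E$ by $1$ in $\mathcal I[J_\perp]$ also costs $O(a)$.

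Let $A_s$ denote averaging over a transverse shift of length $s$, and let $\varphi=k^{-2\gamma}$. Then $h(\cdot,q)=\int_q^\infty(dq'/q')A_{q'}\varphi$. Up to $O(a)$, and evaluated at $k=1$,

$$
\begin{aligned}
\mathcal I[J_\perp]&=\int_0^\infty\frac{dp}p\int_0^1\frac{du}u\int_{(1-u)p}^\infty\frac{dq'}{q'}\,(A_{up}-1)A_{q'}\varphi\\
&=\int_0^\infty\frac{dr}r\,\ln(1+r)\int_0^\infty\frac{ds}s\,(A_s-1)A_{rs}\varphi .
\end{aligned}
$$

Here $s=up$ and $q'=rs$, and we integrated over $u>1/(1+r)$. The interchange is allowed because the integral of the absolute value over $q'$ decays as a power both for $s\to0$ and for $s\to\infty$.

Put $F(s)=A_s\varphi(1)$, so that $F(0)=1$ and $F(\infty)=0$. Two averages compose as $A_sA_{rs}\varphi(1)=\langle F(cs)\rangle$, with $c=|1+re^{i\phi}|$. By Frullani's formula the inner integral is

$$
\langle\ln(r/c)\rangle=\Theta(1-r)\ln r.
$$

Consequently

$$
\mathcal I[J_\perp]=\int_0^1\frac{dr}r\,\ln r\,\ln(1+r)+O(a)=-\frac34\zeta(3)+O(a). \tag{16}
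$$

*Longitudinal part.* For $\ell<0$ we have $|J_\parallel|\lesssim e^{\gamma\ell}$. Hence $\mathcal I[J_\parallel]=\int_{\mathbb R}EJ_\parallel\,d\ell+O(a)$.

This integral is affine in $\sigma$. At $\sigma=1$ it vanishes, because

$$
\int_{\mathbb R}\big[(EB)(\ell+y)-(EB)(\ell)\big]\,d\ell=0 .
$$

At $\sigma=0$, put $\Phi=e^{-\omega\ell}B$. Integration by parts gives

$$
\int_{\mathbb R}d\ell\,e^{-a\ell_+^2}\,[\Phi(\ell+y)-\Phi(\ell)]=\int_0^yds\int_0^\infty d\ell\;2a\ell\,e^{-a\ell^2}\,\Phi(\ell+s).
$$

By (8), for $\ell\ge0$,

$$
\Phi=\ell+\chi/2-\omega\ell^2+O(e^{-2\ell}+a\ell+a^2\ell^3).
$$

The probability density $2a\ell e^{-a\ell^2}$ has first moment $\sqrt{\pi/(4a)}$ and second moment $1/a$. Also $\omega/a=\chi+O(\sqrt a)$. The inner integral is therefore

$$
\sqrt{\frac{\pi}{4a}}+s-\frac\chi2+O\big(\sqrt a\,(1+s)^3\big).
$$

Integrating over $s$ and $y$, we find

$$
\mathcal I[J_\parallel]=(1-\sigma)\Big[\zeta(2)\Big(\sqrt{\frac\pi{4a}}-\frac\chi2\Big)+\zeta(3)\Big]+O(\sqrt a). \tag{17}
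$$

The sum of (16) and (17), multiplied by $4a^2$, is the right side of (15). Thus $\Omega_{\rm hard}$ and $\Omega_\sigma$ are both constant in the window up to $O(a^{5/2})$. Both constants lie well inside the window, since $\pi^{5/2}/3<6$. As $Z$ is non-increasing in $\omega$, the Proposition identifies them with $\omega_{\rm hard}$ and $\omega_\sigma$, up to $O(a^{5/2})$. ∎

At the BFKL saddle point $\gamma=1/2$, eq. (15) reads, with rounded coefficients,

$$
\omega_{\sigma=0}-\omega_{\rm hard}=5.83\,a^{3/2}-7.92\,a^2+O(a^{5/2}),\qquad
\omega_{\sigma=1}-\omega_{\rm hard}=-3.61\,a^2+O(a^{5/2}).
$$

At weak coupling the two versions move the exponent in opposite directions. In neither case can $g_\sigma/g_{\rm hard}$ stay between two positive constants for all $x$ and $Q$, since the transforms (4) would then converge together.

For $\sigma=1$ the shift is next-to-leading, as anticipated in [8], and it comes entirely from recoil. For $\sigma=0$ it is parametrically larger than a next-to-leading correction. Its first term is $2a\zeta(2)$ times $\sqrt{\pi a}$, the number of hard emissions per unit $\ln(1/x)$ found in [8].

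**Corollary.** For the positive splitting function (2) with

$$
\sigma=1-\frac{9\zeta(3)}{\pi^{5/2}}\sqrt a ,
$$

we have $\omega_\sigma(\gamma)=\omega_{\rm hard}(\gamma)+O(a^{5/2})$ for every $0<\gamma<1$.

This follows by substitution in (15), which is uniform in $\sigma$.

### 4.2 Divergence at finite $x$

We now turn to the form factor (5), at arbitrary coupling. Let $g^\mu$ be the solution with $k$ replaced by $\max(k,\mu)$ inside $\Delta$.

**Theorem 2.** Take the form factor (5), any $a>0$, $0<x<1$ and $Q>p_0/(1-x)$.

(i) Each of $g_{\rm hard}(x,Q)$ and $g_\sigma(x,Q)$ is finite if and only if $x>e^{-1/a}$.

(ii) For $x\le e^{-1/a}$,

$$
\lim_{\mu\to0}\frac{g^\mu_\sigma}{g^\mu_{\rm hard}}=\Big(1+\frac{\sigma x}{1-x}\Big)\,S(Q)\int d\lambda(p)\,\frac{S(p)}{S(xp)}\ \le\ \frac{e^{-a\ln^2(Q/p_0)}}{1-x}. \tag{18}
$$

Here $d\lambda\propto p^{2aY-2}f((1-x)p)\,d^2p$ is a probability measure on the one-emission phase space.

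*Proof.* In this proof constants may depend on $a,x,Q,p_0$ and $f$, but not on $\mu$.

Angular ordering gives $p_i<Q/x$. Hence $y_i\ge1-z_i>y_0$, where $y_0=xp_0/Q$. So (1) has at most $Y/y_0$ emissions, and their phase space has finite measure.

Put $\xi(k)=\max\{1,\,p_0/\max(k,\mu)\}$. In the variables $y_i$, emission $i$ carries the factor $z_iP\le C\,\xi(k_i)^{2ay_i}$. At fixed emissions, each $\mathbf k_i$ is a translate of $\mathbf k_0$. Hölder's inequality with exponents $Y/y_i$ therefore gives

$$
\int d^2k_0\,f\prod_i\xi(k_i)^{2ay_i}\le M_\mu(aY),\qquad M_\mu(t)=\|f\|_1+\|f\|_\infty\int_{k<p_0}d^2k\;\xi^{2t}. \tag{19}
$$

At $\mu=0$ this is finite for $aY<1$.

The one-emission term of $xg^\mu_{\rm hard}$ is

$$
a\,e^{-aY^2}\int\frac{d^2p}{\pi}\,p^{2aY-2}\int_{k<Q}d^2k\;\frac{f(|\mathbf k+(1-x)\mathbf p|)}{\max(k,\mu)^{2aY}} . \tag{20}
$$

It diverges as $\ln(1/\mu)$ for $aY=1$, and as $\mu^{2-2aY}$ for $aY>1$. In both cases the integral concentrates at $k=0$. In the complete equation, the integrand of (20) acquires the positive factor

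$$
\Big(1+\frac{\sigma x}{1-x}\Big)\frac{S(p)S(Q)}{S(xp)},
$$

and a bounded non-negative term is added. This proves (i).

For two or more emissions, $|\mathbf k_2-\mathbf k_1|>p_0$, so one of $\xi(k_1)$ and $\xi(k_2)$ is at most $2$. After dropping that factor, the remaining $y_i$ sum to at most $Y-y_0$. By Hölder's inequality, these terms are $O(M_\mu(aY-ay_0))$. This is negligible compared with (20) as $\mu\to0$, which gives the limit in (18). The inequality follows from $S(p)\le S(xp)$. ∎

The iterative equation printed in [7] evaluates $\Delta$ at $k_{i-1}$ instead of $k_i$. The same proof applies to the pair $k_0,k_1$. Only $d\lambda$ changes, so the threshold and the upper bound are the same.

For $\alpha_S=0.2$ and $p_0=1$ GeV, as in [7], the threshold is $x\simeq5.3\times10^{-3}$. Below it, the limit (18) is smaller than $0.018$ at $Q=100$ GeV and smaller than $1.2\times10^{-4}$ at $Q=1000$ GeV. One emission takes the whole interval in $\ln(1/x)$, so no further soft emission can compensate the Sudakov factor.

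There is also a consequence for Monte Carlo algorithms that generate the cascade with $\Delta=1$ and supply $\prod_i\Delta_i$ as a weight. For the $r$-th moment of this weight, $aY$ is replaced by $raY$ in the exponents of (19) and (20). That moment is finite if and only if $raY<1$. At $\alpha_S=0.2$ the variance is already infinite for $x\le e^{-1/(2a)}\simeq0.073$.

## 5 Conclusions

We have replaced the numerical observation that soft emissions can be dropped at low $x$ by two precise statements. With the bounded form factor, soft emissions shift the characteristic function by (15). The order and sign of the shift depend on which poles the form factor multiplies, and an explicit interpolation removes the shift through next-to-leading order. With the unbounded form factor, the gluon density is finite only for $x>e^{-1/a}$. At smaller $x$ the ratio of the regulated solutions tends to a Sudakov-suppressed limit.

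Both theorems concern the gluon channel at fixed coupling. Theorem 2 holds for every value of the coupling. Theorem 1 is a weak-coupling result for the scale-invariant equation. We have not evaluated the constant in its remainder, and so make no claim about its numerical accuracy at $\alpha_S=0.2$. Running coupling and the kinematical constraint are left for future study.
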